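\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Porous sets in differentiability spaces]{A short proof that porous sets in differentiability spaces are null}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bate and Speight that porous sets in a differentiability space are null, so that the measure is pointwise doubling: we raise the distance to the set to the power $1+i\theta$ and average over $\theta$. We then shorten the proof that their example of an approximate differentiability space with a non doubling measure has the required properties.
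\end{abstract}

\maketitle

\section{Basic Definitions}

Throughout, $\mu$ is a locally finite Borel measure on a complete separable metric space $(X,d)$; in particular $\mu$ is $\sigma$-finite. Balls are open, $\mathcal L^1$ is Lebesgue measure, and a set is null if it lies in a Borel set of measure zero. The following notion goes back to Cheeger \cite{Cheeger}, and we use it in the form given by Bate and Speight \cite{BS}.

\begin{definition}
A \emph{chart} $(U,\varphi)$ consists of a Borel set $U\subset X$ and a Lipschitz map $\varphi\colon X\to\mathbb R^n$. A function $f\colon X\to\mathbb R$ is \emph{differentiable} at $x\in U$ if exactly one $a\in\mathbb R^n$ satisfies
\begin{equation}\label{eq:derivative}
\frac{|f(y)-f(x)-a\cdot(\varphi(y)-\varphi(x))|}{d(x,y)}\to 0\quad\text{as } y\to x.
\end{equation}
We call $(X,d,\mu)$ a \emph{differentiability space} if it is covered by countably many charts, in each of which every Lipschitz function is differentiable almost everywhere.

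\emph{Approximate differentiability spaces} are defined by reading \eqref{eq:derivative} as an approximate limit. This means that, for each $\varepsilon>0$, the points of $B(x,r)$ where the quotient exceeds $\varepsilon$ have measure $o(\mu(B(x,r)))$ as $r\downarrow0$.
\end{definition}

\begin{definition}
A set $S\subset X$ is \emph{porous} if for each $x\in S$ there are $\eta>0$ and a sequence of \emph{witnesses} $y_m\to x$ such that
\[d(y_m,S)>\eta\, d(y_m,x).\]
The constant $\eta$ may depend on $x$, and $S$ need not be measurable.
\end{definition}

\begin{definition}
The measure $\mu$ is \emph{pointwise doubling} at a point $x$ of its support if $\mu(B(x,2r))/\mu(B(x,r))$ stays bounded as $r\downarrow0$.
\end{definition}

Bate and Speight proved that porous sets in differentiability spaces are null \cite[Theorem 2.4]{BS}. They characterise uniqueness of derivatives by sequences, pass to a subset whose points have witnesses in a common sequence of ranges of scales, divide these ranges among $n+1$ functions built from cones, and conclude by the pigeonhole principle. Bate gave a second proof \cite[Corollary 4.5]{Bate} from a general construction which modifies and combines a sequence of Lipschitz functions. Related constructions appear in \cite{Schioppa} and \cite{WALA}. Bate and Wald \cite[Lemma 2.12]{BW} observe that the original proof applies to any $\sigma$-finite Borel measure on a metric space.

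In Section \ref{sec:porous} we replace these constructions by the formula $d(x,S)^{1+i\theta}$. No common scales are selected, $S$ is not decomposed and uniqueness of derivatives is never used. The tools are Fubini's theorem and the Riemann--Lebesgue lemma. Sections \ref{sec:example} and \ref{sec:approx}, which are independent of Section \ref{sec:porous}, give a short treatment of the example in \cite{BS} showing that approximate differentiability does not imply pointwise doubling.

\section{Porosity and doubling in differentiability spaces}\label{sec:porous}

We need one classical fact from Fourier analysis.

\begin{lemma}\label{lem:RL}
If $\lambda_m\in\mathbb R$ and $|\lambda_m|\to\infty$, then the set $T$ of $\theta\in[0,1]$ for which $e^{i\theta\lambda_m}$ converges has Lebesgue measure zero.
\end{lemma}

\begin{proof}
The set $T$ is Borel and the limit $g$ is a Borel function on $T$ with $|g|=1$. By dominated convergence and then the Riemann--Lebesgue lemma,
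\[\mathcal L^1(T)=\lim_{m\to\infty}\int_T\overline{g(\theta)}\,e^{i\theta\lambda_m}\,d\theta=0.\qedhere\]
\end{proof}

\begin{theorem}[Bate--Speight]\label{thm:main}
If $(X,d,\mu)$ is a differentiability space and $S\subset X$ is porous, then $S$ is null.
\end{theorem}

\begin{proof}
We may suppose $S\neq\varnothing$. Write $\rho(x)=d(x,S)$ and for $\theta\in[0,1]$ define $f_\theta\colon X\to\mathbb C$ by
\[f_\theta=\rho^{1+i\theta}=\rho\, e^{i\theta\log\rho},\]
with $f_\theta=0$ where $\rho=0$. The derivative of $r\mapsto r^{1+i\theta}$ has modulus $|1+i\theta|\leq2$, so $f_\theta$ is $2$-Lipschitz. Also $f_\theta(x)$ is jointly continuous in $(x,\theta)$.

Fix one of the countably many charts $(U,\varphi)$, with $\varphi\colon X\to\mathbb R^n$. Let $D$ be the set of $(x,\theta)\in X\times[0,1]$ such that for every $\varepsilon>0$ there are $a\in\mathbb C^n$ and $\delta>0$ with
\begin{equation}\label{eq:D}
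|f_\theta(y)-f_\theta(x)-a\cdot(\varphi(y)-\varphi(x))|\leq\varepsilon\, d(x,y)\quad\text{whenever } d(x,y)<\delta.
\end{equation}
This set is Borel, because \eqref{eq:D} is a closed condition on $(x,\theta)$ and, as $\varphi$ is Lipschitz, we may restrict $\varepsilon$, $a$ and $\delta$ to countable dense sets. For each $\theta$, differentiating the real and imaginary parts of $f_\theta$ shows that $(x,\theta)\in D$ for almost every $x\in U$. By Fubini's theorem, almost every $x\in U$ therefore satisfies
\begin{equation}\label{eq:typical}
(x,\theta)\in D\quad\text{for almost every }\theta\in[0,1].
\end{equation}
It remains to show that no $x\in S$ satisfies \eqref{eq:typical}.

Let $x\in S$ have witnesses $y_m$ with constant $\eta$, and put $r_m=\rho(y_m)$. Then $r_m\to0$ and $d(x,y_m)<r_m/\eta$. Hence the vectors
\[v_m=\frac{\varphi(y_m)-\varphi(x)}{r_m}\in\mathbb R^n\]
are bounded, and after passing to a subsequence, which does not depend on $\theta$, they converge. Suppose $(x,\theta)\in D$ and $\varepsilon>0$. Putting $y=y_m$ in \eqref{eq:D} and dividing by $r_m$ we obtain, since $f_\theta(x)=0$,
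\[|e^{i\theta\log r_m}-a\cdot v_m|\leq\varepsilon/\eta\quad\text{for all large } m.\]
Since $a\cdot v_m$ converges, the terms $e^{i\theta\log r_m}$ are eventually within $3\varepsilon/\eta$ of each other. As $\varepsilon$ was arbitrary, they converge. By Lemma \ref{lem:RL} this happens only for a null set of $\theta$, so \eqref{eq:typical} fails.
\end{proof}

\begin{remark}
The function $f_0=d(\cdot,S)$ gives the standard proof in Euclidean space. It is pointed out in \cite[Remark 2.5]{BS} that this fails in general, since $f_0$ may be the chart map. The same objection applies to any single $f_\theta$, but the proof shows that at a point of $S$ a chart can account for only a null set of exponents. The map $r\mapsto r^{1+i\theta}$, $\theta\neq0$, is the logarithmic spiral, a familiar Lipschitz curve with no tangent at its endpoint.
\end{remark}

The passage from null porous sets to doubling is due to Mera, Mor\'an, Preiss and Zaj\'i\v{c}ek \cite[Theorem 3.6]{MMPZ} and is quoted in \cite{BS}. We include a proof for completeness. It uses the $5r$ covering theorem \cite[Theorem 1.2]{Heinonen}: a family of balls of bounded radii in a separable metric space has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

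\begin{corollary}\label{cor:doubling}
The measure of a differentiability space is pointwise doubling almost everywhere.
\end{corollary}

\begin{proof}
The support of $\mu$ has full measure, and countably many open sets of finite measure cover $X$. Let $V$ be one of them, and let $A$ be the set of points of the support in $V$ where $\mu$ is not pointwise doubling. Fix $\varepsilon>0$. Given $k\geq1$, each $x\in A$ has a radius $r<1/k$ with
\[B(x,2r)\subset V\quad\text{and}\quad\mu(B(x,r))\leq2^{-k}\varepsilon\,\mu(B(x,2r)).\]
From these choose disjoint balls $B(x_j,2r_j)$ with $A\subset\bigcup_jB(x_j,10r_j)$. Then $H_k=\bigcup_jB(x_j,r_j)$ has measure at most $2^{-k}\varepsilon\mu(V)$.

The set $S=A\setminus\bigcup_kH_k$ is porous. Indeed, if $x\in S$ then for every $k$ one of the balls chosen at stage $k$ satisfies $d(x,x_j)<10r_j<10/k$, while $d(x_j,S)\geq r_j$. By Theorem \ref{thm:main}, $A$ has outer measure at most $\varepsilon\mu(V)$. Hence $A$ is null.
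\end{proof}

\section{The non doubling example}\label{sec:example}

The space below is the one defined in \cite[Section 3]{BS}, where it is modelled on the spaces of Laakso \cite{Laakso}. Only its analysis is changed.

\begin{definition}
Let $M=\prod_{j\geq1}\{1,\ldots,j\}$ carry the product topology and the product $\nu$ of the uniform probability measures. For $k\geq0$ the \emph{island} $Q_k(x)$ consists of the points of $M$ with the same first $k$ coordinates as $x$, so $\nu(Q_k(x))=1/k!$. Let $I=[0,1]$ and $I_k=I\cap2^{-k}\mathbb Z$. On $M\times I$ put $\mu=\nu\times\mathcal L^1$ and
\[d((x,t),(y,s))=\inf\{|t-u|+|u-s| : k\geq0,\ u\in I_k,\ y\in Q_k(x)\}.\]
The \emph{height} is the function $h(x,t)=t$.
\end{definition}

To check the triangle inequality, take admissible pairs $(k,u)$ for two consecutive steps. The pair with the smaller $k$ is admissible for the combined step, and its cost is at most the sum of the two costs. We also have
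\[|t-s|\leq d((x,t),(y,s))\leq|t-s|+2^{-k}\quad\text{if } y\in Q_k(x).\]
Thus $d$ is a pseudometric, $h$ is $1$-Lipschitz, and identifying points at distance zero gives a metric space $Y$ which is a continuous image of $M\times I$, hence compact. We give $Y$ the image of $\mu$. A set of full measure in $M\times I$ contains a $\sigma$-compact set of full measure, so its image has full measure in $Y$. We may therefore pull back balls and functions and work in $M\times I$.

\begin{lemma}\label{lem:balls}
Let $p=(x,t)$ with $t$ not a dyadic rational. For $0<r<\min(t,1-t)$ let $k(r)$ be the least $k$ such that $I_k$ meets $(t-r,t+r)$. Then $k(r)\to\infty$ as $r\downarrow0$, and
\begin{enumerate}
\item $B(p,r)\subset Q_{k(r)}(x)\times(t-r,t+r)\subset B(p,3r)$;
\item each non empty slice $\{y:(y,s)\in B(p,r)\}$ is an island $Q_k(x)$ with $k\geq k(r)$;
\item at least a quarter of the measure of $B(p,r)$ lies where $|h-t|\geq r/2$.
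\end{enumerate}
\end{lemma}

\begin{proof}
Each $I_k$ is finite and omits $t$, so $k(r)\to\infty$. By definition $B(p,r)$ is the union of the sets $Q_k(x)\times J_u$ over $k\geq k(r)$ and $u\in I_k\cap(t-r,t+r)$, where
\[J_u=\{s:|t-u|+|u-s|<r\}\subset(t-r,t+r).\]
Since the islands $Q_k(x)$ are nested, this gives (2) and the first inclusion in (1). For the second inclusion take $u\in I_{k(r)}\cap(t-r,t+r)$ and use $|t-u|+|u-s|\leq2|t-u|+|t-s|$.

Each $J_u$ is an interval with $t-r$ or $t+r$ as an endpoint. So a slice $\{s:(y,s)\in B(p,r)\}$, which has measure at most $2r$, either misses $(t-r/2,t+r/2)$ or contains one of $(t-r,t-r/2]$ and $[t+r/2,t+r)$. Integrating in $y$ gives (3).
\end{proof}

\begin{theorem}[Bate--Speight]
The measure $\mu$ fails to be pointwise doubling at every point whose height is not a dyadic rational, and hence almost everywhere.
\end{theorem}

\begin{proof}
Let $p$ be such a point. Since $k(r)\to\infty$, there are arbitrarily small $r$ with $k(2r)<k(r)$. For these, Lemma \ref{lem:balls}(1) gives
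\[\frac{\mu(B(p,6r))}{\mu(B(p,r))}\geq\frac{4r/k(2r)!}{2r/k(r)!}\geq2k(r).\]
Pointwise doubling at $p$, applied three times, would keep the left side bounded.
\end{proof}

\section{Approximate differentiability of the example}\label{sec:approx}

In \cite[Section 5]{BS} a ball is approximated by three rectangles, and density theorems for lines and rectangles are applied in three successive layers; see \cite{CPS} for a related treatment of Laakso space. We keep the idea of comparing two vertical lines at a height where they meet. However, we expand the function on both lines about the same height, so that only density in $M$ is needed.

Call $x$ a \emph{density point} of a Borel set $A\subset M$ if $\nu(Q_k(x)\setminus A)/\nu(Q_k(x))\to0$ as $k\to\infty$. The islands form refining finite partitions which generate the Borel sets. Hence, by the martingale convergence theorem, almost every point of $A$ is a density point of $A$.

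\begin{theorem}[Bate--Speight]
With the single chart $(Y,h)$, the space $Y$ is an approximate differentiability space. The approximate derivative of a Lipschitz function $f$ is almost everywhere $f'(x,t)=\partial f(x,t)/\partial t$.
\end{theorem}

\begin{proof}
For rational $a$ and positive rationals $\varepsilon,\delta$ let $F=F(a,\varepsilon,\delta)$ be the set of $(y,t)\in M\times I$ such that
\[|f(y,s)-f(y,t)-a(s-t)|\leq\varepsilon|s-t|\quad\text{whenever } s\in I,\ |s-t|<\delta.\]
It is closed in the product topology. Write $F^t=\{y:(y,t)\in F\}$. Lipschitz functions on $I$ are differentiable almost everywhere, and there are only countably many sets $F$. So by Fubini's theorem almost every $p=(x,t)$ has the following properties: $t$ is not a dyadic rational, $f'(p)$ exists, and $x$ is a density point of $F^t$ for every $F$ containing $p$.

Fix such a $p$ and a rational $\varepsilon>0$. Choose a rational $a$ with $|a-f'(p)|<\varepsilon$, and then $\delta$ with $p\in F=F(a,\varepsilon,\delta)$. Put $g=f-ah$. Suppose $q=(y,s)\in B(p,\delta)$ and $y\in F^t$. Take any $k$ and $u\in I_k$ with $y\in Q_k(x)$ and $\ell:=|t-u|+|u-s|<\delta$. The points $(x,u)$ and $(y,u)$ are at distance zero, so $g(x,u)=g(y,u)$ and
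\begin{align*}
|g(q)-g(p)|&\leq|g(y,s)-g(y,t)|+|g(y,t)-g(y,u)|+|g(x,u)-g(x,t)|\\
&\leq3\varepsilon\ell.
\end{align*}
Taking the infimum of $\ell$ gives
\[|f(q)-f(p)-f'(p)(h(q)-h(p))|\leq4\varepsilon\, d(p,q)\quad\text{for } q\in B(p,\delta)\cap(F^t\times I).\]
By Lemma \ref{lem:balls}(2) and integration over heights, the remaining points satisfy
\[\frac{\mu(B(p,r)\setminus(F^t\times I))}{\mu(B(p,r))}\leq\sup_{k\geq k(r)}\frac{\nu(Q_k(x)\setminus F^t)}{\nu(Q_k(x))}\to0\quad\text{as } r\downarrow0.\]
As $\varepsilon$ was arbitrary, $f'(p)$ is an approximate derivative of $f$ at $p$.

If there were a second one, then $|h(q)-h(p)|/d(p,q)$ would have approximate limit zero at $p$. By Lemma \ref{lem:balls}(3) this quotient is at least $1/2$ on at least a quarter of every small ball about $p$, so the derivative is unique.
\end{proof}

\section{Further Discussion}

The proof of Theorem \ref{thm:main} used completeness nowhere, and separability only to make $\mu$ $\sigma$-finite. It therefore also gives the more general form noted in \cite{BW}, and it allows charts of dimension zero.

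It also says something without any differentiability assumption. Let $\mu$ be a $\sigma$-finite Borel measure on a metric space $X$, let $S\neq\varnothing$ be porous and let $\varphi\colon X\to\mathbb R^n$ be Lipschitz. We showed that $S$ lies in the Borel set of those $x$ for which $\{\theta:(x,\theta)\in D\}$ is null. By Fubini's theorem, for almost every $\theta\in[0,1]$ and then for almost every $x\in S$, at least one of
\[\rho\cos(\theta\log\rho)\quad\text{and}\quad\rho\sin(\theta\log\rho)\]
has no derivative at $x$ with respect to $\varphi$. This family of functions depends only on $S$. The measure, the chart and its dimension affect only the null sets which must be discarded.

\end{document}
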